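\documentclass[twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\cS{{\mathcal S}}
\newcommand\ord{{\rm ord}}
\newcommand\ssm{\smallsetminus}
\newcommand\term[1]{\textbf{\textit{#1}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title{\bf Cubic Polynomials with a Periodic Critical Point:\\
A Short Computation of the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cS_p$ be the curve of monic centered cubic polynomials whose marked
critical point has period $p$, and let $d_p$ be its degree. Bonifant, Kiwi and
Milnor proved that $\cS_p$ has Euler characteristic $(2-p)\,d_p$. This note
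derives their formula from Cauchy's inequality and the argument principle.
All ends of the curve are treated at once, without puzzles, renormalization,
or dynamics over a field of Puiseux series.
\end{abstract}

\noindent{\bf Keywords:} cubic polynomials, periodic critical point, Euler
characteristic, holomorphic motion.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 37F10, 37F46, 30C10.

\section{Introduction}\label{s-in}

This note gives a new proof of the main result of \cite{BKM}, and keeps the
notation of that paper. The polynomial
$$ F(z)~=~F_{a,v}(z)~=~(z-a)^2(z+2a)+v $$
has a \term{marked critical point} $a$, with critical value $v$, and a
\term{free critical point} $-a$. Write $a_j=F^{\circ j}(a)$ for the points of
the marked orbit. The \term{period $p$ curve} $\cS_p\subset\C^2$ is the set of
parameters $(a,v)$, or of maps $F_{a,v}$, for which $a$ is periodic with
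smallest period $p$. The result to be proved is the formula
$$ \chi(\cS_p)~=~(2-p)\,d_p\qquad\text{for every}\quad p\ge1\,, $$
where the integers $d_p$ are determined by
\begin{equation}\label{e-dp}
 \sum_{n|p}d_n~=~3^{p-1}\,.
\end{equation}

The only earlier proof I know of is the original one. It finds the leading term
of $\partial a_p/\partial v$ at each end of $\cS_p$, using Branner-Hubbard
marked grids, non-Archimedean dynamics, and a separate analysis of the
renormalizable ends. (See \cite[\S\S3--7]{BKM}, together with \cite{BKM2}.)
Kiwi \cite{K} later identified the principle behind that computation: the
parameter derivative $\partial a_p/\partial v$ and the dynamical derivative
$(F^{\circ(p-1)})'(v)$ have the same order at each end. He proved an analogue
for quadratic rational maps, again by non-Archimedean methods.

Here neither order is computed. Instead, on a loop around the end, we deform the
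ratio of the two derivatives to a constant through functions with no zeros. That
no zeros occur is shown by the lifting argument of Levin, Shen and van Strien
\cite{LSvS}, which is short enough in this setting to be given in full.

Section~\ref{s-can} states the background facts about $\cS_p$ and introduces
the two derivatives. Section~\ref{s-lift} contains the lifting argument.
Section~\ref{s-eul} applies it at the ends of the curve and deduces the
formula.

\section{The Curve $\cS_p$ and its Canonical Form}\label{s-can}

An \term{escape region} is a component of the set of $F\in\cS_p$ for which $-a$
has unbounded orbit. Like \cite{BKM}, we start from two facts established by
Milnor \cite[Theorem~5.2 and Lemma~5.9]{M}. They are the only results from
dynamics which the proof assumes.
\begin{itemize}
\item[{\bf(a)}] The set $\cS_p$ is a closed algebraic curve in $\C^2$, and the
differential of the polynomial $\Phi_p(a,v)=a_p-a$ is non-zero at each of its
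points. In particular, $\cS_p$ is smooth.

\item[{\bf(b)}] Let $\overline\cS_p$ be the smooth compactification of $\cS_p$,
and call the added points $\infty_1,\ldots,\infty_{N_p}$ the \term{ideal
points}. Each escape region is a punctured disk around one ideal point, and this
gives a bijection between escape regions and ideal points.
\end{itemize}
Fact (b) serves only to interpret the number $N_p$. We do not assume that
$\cS_p$ is connected.

By (a), the two expressions
\begin{equation}\label{e-dt}
 dt~=~\frac{da}{\partial\Phi_p/\partial v}
   ~=~-\,\frac{dv}{\partial\Phi_p/\partial a}\,,
\end{equation}
each used where its denominator is non-zero, define a holomorphic 1-form with no
zeros on $\cS_p$. This is the \term{canonical form} of \cite[\S2]{BKM}.

Polynomials in $a$ and $v$ define meromorphic functions on $\overline\cS_p$. By
induction, $a_j$ is monic of degree $3^{j-1}$ as a polynomial in $v$, for
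$j\ge1$. Hence the projection $a:\cS_p\to\C$ is proper, with finite fibers. It
follows that $a$ is non-constant on every component, and has a pole, of some
order $\mu_h\ge1$, at every ideal point $\infty_h$. Since
$da=(\partial\Phi_p/\partial v)\,dt$, it also follows that
{\it $\partial\Phi_p/\partial v$ has only finitely many zeros on $\cS_p$}, and
that $dt$ is meromorphic on $\overline\cS_p$.

\begin{definition}\label{d-Y}
Put
\begin{equation}\label{e-X}
 X_j~=~F'(a_j)~=~3\,(a_j-a)(a_j+a)\,,
\end{equation}
and define polynomials $Y_j(\lambda)$ in an auxiliary variable $\lambda$ by
\begin{equation}\label{e-rec}
 Y_1(\lambda)~=~1\,,\qquad Y_{j+1}(\lambda)~=~\lambda\,X_j\,Y_j(\lambda)+1\,.
\end{equation}
Explicitly,
\begin{equation}\label{e-Yp}
 Y_p(\lambda)~=~1+\lambda X_{p-1}+\lambda^2X_{p-2}X_{p-1}+\cdots
 +\lambda^{p-1}X_1\cdots X_{p-1}\,.
\end{equation}
\end{definition}

Differentiating $a_1=v$ and $a_{j+1}=F_{a,v}(a_j)$ with respect to $v$ gives the
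recursion (\ref{e-rec}) with $\lambda=1$. (Compare \cite[\S6]{BKM}.) Thus both
derivatives can be read off from $Y_p(\lambda)$: its value at $\lambda=1$ is
$\partial\Phi_p/\partial v$, and the coefficient of $\lambda^{p-1}$ is
$(F^{\circ(p-1)})'(v)$.

We include a proof of the following standard count.
(Compare \cite[Remark~5.5]{M}.)

\begin{lem}\label{l-deg}
The pole orders satisfy $~\mu_1+\cdots+\mu_{N_p}=d_p$.
\end{lem}

\begin{proof}
The sum is the degree of the projection $a:\cS_p\to\C$, so it suffices to show
that these degrees satisfy (\ref{e-dp}). The zero set of $\Phi_p$ is the
disjoint union of the $\cS_n$ with $n|p$. On $\cS_n$ the sequence $X_j$ repeats
with period $n$, and $X_n=0$. Hence $Y_p(1)=Y_n(1)$ on $\cS_n$, and this
function has only finitely many zeros there. Therefore, for all but finitely
many $a$, the polynomial $v\mapsto\Phi_p(a,v)$ has $3^{p-1}$ distinct roots.
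\end{proof}

\section{Lifting Motions of the Critical Orbit}\label{s-lift}

Throughout this section, $F=F_{a,v}$ is one fixed map in $\cS_p$ with
$|a|\ge2$. Write $F=g+v$, where
$$ g(z)~=~(z-a)^2(z+2a)\,. $$
The critical values of $g$ are $0$ and $4a^3$, and the critical orbit satisfies
\begin{equation}\label{e-orb}
 g(a_j)~=~a_{j+1}-a_1\,.
\end{equation}
We will work with the two open sets
$$ \Delta~=~\{\,z~;~|z|<3\,|a|\,\}\qquad\text{and}\qquad
   U~=~\{\,z~;~|g(z)|<6\,|a|\,\}\,. $$

\begin{lem}\label{l-U}
The set $U$ is contained in $\Delta$, is disjoint from the line $\Re(z/a)=-1$,
and contains every $a_j$. In particular, $X_j\ne0$ for $0<j<p$.
\end{lem}

\begin{proof}
If $z\notin\Delta$, then $|z-a|\ge2|a|\ge4$ and $|z+2a|\ge|z|/3$, so that
\begin{equation}\label{e-big}
 |g(z)|~>~2\,|z|~\ge~6\,|a|\,.
\end{equation}
Thus $U\subset\Delta$. If $\Re(z/a)=-1$, then $|z-a|\ge2|a|$ and
$|z+2a|\ge|a|$, so that $|g(z)|\ge4|a|^3>6|a|$ and $z\notin U$.

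Now let $a_k$ be a point of largest modulus in the periodic orbit. By
(\ref{e-orb}) we have $|g(a_k)|\le2|a_k|$, so $a_k\in\Delta$ by (\ref{e-big}).
Hence the whole orbit lies in $\Delta$, and (\ref{e-orb}) then shows that it
lies in $U$. In particular $a_j\ne-a$. Since also $a_j\ne a$ for $0<j<p$, the
last assertion follows from (\ref{e-X}).
\end{proof}

\begin{definition}\label{d-mot}
A \term{motion} of the critical orbit is a $p$-tuple $z=(z_1,\ldots,z_p)$ of
holomorphic maps from the open unit disk $\D$ to $\Delta$ such that
\begin{itemize}
\item $z_j(0)=a_j$ for each $j$, and $z_p$ is identically equal to $a$;
\item for each $s\in\D$, the points $z_1(s),\ldots,z_p(s)$ are distinct.
\end{itemize}
Its \term{velocity} is the vector $z'(0)\in\C^p$.
\end{definition}

\begin{lem}\label{l-lift}
For every motion $z$ there is a motion $\widehat z$, called its \term{lift},
with
\begin{equation}\label{e-lift}
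 g\circ\widehat z_j~=~z_{j+1}-z_1\qquad\text{for}\quad 0<j<p\,.
\end{equation}
\end{lem}

\begin{proof}
For $0<j<p$ we have $0<|z_{j+1}-z_1|<6|a|<|4a^3|$ throughout $\D$. Thus
$z_{j+1}-z_1$ takes values in $\C\ssm\{0,4a^3\}$, over which $g$ is an
unbranched covering. Its value at the origin is $g(a_j)$. Since $\D$ is simply
connected, (\ref{e-lift}) has a holomorphic solution $\widehat z_j$ on all of
$\D$ with $\widehat z_j(0)=a_j$. Set $\widehat z_p\equiv a$.

Each $\widehat z_j$ takes values in $U\subset\Delta$. The points
$\widehat z_1(s),\ldots,\widehat z_p(s)$ are distinct, because their images
under $g$ are the distinct numbers
$$ z_2(s)-z_1(s)\,,~\ldots\,,~z_p(s)-z_1(s)\,,~0\,. $$
Therefore $\widehat z$ is a motion.
\end{proof}

\begin{lem}\label{l-roots}
The polynomial $Y_p(\lambda)$ has no root with $|\lambda|>1$.
\end{lem}

\begin{proof}
Let $\lambda$ be a root, and let $w\in\C^p$ be the vector with entries
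$w_j=Y_j(\lambda)$. Then
$$ w_1=1\,,\qquad w_p=0\,,\qquad\text{and}\qquad
   w_{j+1}-w_1~=~\lambda\,X_j\,w_j\quad\text{for}\quad0<j<p\,. $$
Since $a_1,\ldots,a_p$ are distinct points of $\Delta$, the functions
$a_j+\epsilon\,w_j\,s$ form a motion with velocity $\epsilon\,w$, provided that
$\epsilon>0$ is small.

If $z$ is any motion with velocity $c\,w$, then differentiating (\ref{e-lift})
at $s=0$ yields
$$ X_j\,\widehat z_j{}'(0)~=~c\,(w_{j+1}-w_1)~=~c\,\lambda\,X_j\,w_j
   \qquad\text{for}\quad0<j<p\,. $$
Here $X_j\ne0$, and $\widehat z_p{}'(0)=0=w_p$. So the lift $\widehat z$ has
velocity $c\,\lambda\,w$.

Lifting $k$ times, we obtain a motion with velocity $\epsilon\,\lambda^kw$. Its
first entry maps $\D$ into $\Delta$, so Cauchy's inequality gives
$\epsilon\,|\lambda|^k\le3|a|$. This holds for every $k$, hence
$|\lambda|\le1$.
\end{proof}

\begin{rem}[{\bf Origin of the Argument}]\label{r-credit}
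Equation (\ref{e-lift}) is a form of the pull-back construction of Milnor and
Thurston \cite{MTh}. The method of this section is due to Levin, Shen and van
Strien \cite{LSvS}, who show in much greater generality that if successive lifts
of holomorphic motions stay bounded, then the linearized lifting operator has
its spectrum in the closed unit disk. Up to a translation, $g|_U$ belongs to
their class ${\mathcal F}$. For real maps, they use this spectral bound to find
the {\it sign} of the ratio of parameter derivative to dynamical derivative,
following Tsujii's treatment \cite{T} of the quadratic family. What is added
here is the observation that the same bound determines the {\it winding number}
of this ratio around an ideal point, and that this is enough for the Euler
characteristic.
\end{rem}

\section{The Euler Characteristic}\label{s-eul}

We now let $F$ vary. Every ideal point has a punctured neighborhood in which
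$|a|\ge2$, so the results of \S\ref{s-lift} apply to every map in that
neighborhood. In particular, $X_1,\ldots,X_{p-1}$ do not vanish there, and the
\term{derivative ratio}
$$ L~=~\frac{\partial\Phi_p/\partial v}{X_1\cdots X_{p-1}} $$
is meromorphic at the ideal point. (For $p=1$, empty products are equal to one.)

\begin{lem}\label{l-unit}
The function $L$, and each of the functions $1+a_j/a$, takes a finite non-zero
value at every ideal point.
\end{lem}

\begin{proof}
Near an ideal point, $1+a_j/a$ avoids the imaginary axis, by Lemma~\ref{l-U}.
Since a meromorphic function takes pure imaginary values arbitrarily close to
any zero or pole, $1+a_j/a$ has neither at the ideal point.

Since $\partial\Phi_p/\partial v$ has only finitely many zeros, we can choose a
closed disk around the ideal point so small that $|a|\ge2$ and $L\ne0,\infty$ at
all of its other points. Let $\gamma$ be its boundary circle. For $F\in\gamma$
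and $0\le\rho\le1$, consider the continuous function
$$ L_\rho(F)~=~1+\frac{\rho}{X_1}+\frac{\rho^2}{X_1X_2}+\cdots
   +\frac{\rho^{\,p-1}}{X_1\cdots X_{p-1}}\,. $$
Then $L_0=1$, while for $\rho>0$ Equation (\ref{e-Yp}) gives
$$ L_\rho~=~\frac{\rho^{\,p-1}\,Y_p(1/\rho)}{X_1\cdots X_{p-1}}\,. $$
For $0<\rho<1$ this is non-zero by Lemma~\ref{l-roots}. For $\rho=1$ it is equal
to $L$, which is non-zero by the choice of $\gamma$. Thus
$L:\gamma\to\C\ssm\{0\}$ is homotopic to a constant. By the argument principle,
$L$ has order zero at the ideal point.
\end{proof}

\begin{theo}[{\bf Bonifant, Kiwi and Milnor} {\cite[Theorem~7.2]{BKM}}]
\label{t-eul}
For every $p\ge1$,
$$ \chi(\cS_p)~=~(2-p)\,d_p\qquad\text{and}\qquad
   \chi(\overline\cS_p)~=~N_p+(2-p)\,d_p\,, $$
where $N_p$ counts the ideal points, or equivalently the escape regions.
\end{theo}

\begin{proof}
Consider the meromorphic 1-form
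$$ \omega~=~(a_1-a)(a_2-a)\cdots(a_{p-1}-a)\;dt $$
on $\overline\cS_p$. It has no zeros or poles in $\cS_p$, since $dt$ has none
and since the period of $a$ is exactly $p$. Near an ideal point, we can
substitute $dt=da/(L\,X_1\cdots X_{p-1})$ and use (\ref{e-X}). The factors
$a_j-a$ cancel, leaving
$$ \omega~=~\frac{1}{3^{p-1}\,L\,\prod_{j=1}^{p-1}(1+a_j/a)}\cdot
   \frac{da}{a^{p-1}}\,. $$
At $\infty_h$ the first factor has order zero, by Lemma~\ref{l-unit}, while $a$
has order $-\mu_h$ and $da$ has order $-\mu_h-1$. Therefore
\begin{equation}\label{e-ord}
 \ord_{\infty_h}(\omega)~=~(p-2)\,\mu_h-1\,.
\end{equation}
On a compact Riemann surface, the orders of a non-zero meromorphic 1-form add up
to $-\chi$. Applying this to each component of $\overline\cS_p$, and using
Lemma~\ref{l-deg}, we find that
$$ \chi(\overline\cS_p)~=~\sum_{h=1}^{N_p}\big(1-(p-2)\,\mu_h\big)
   ~=~N_p+(2-p)\,d_p\,. $$
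Deleting the $N_p$ ideal points gives $\chi(\cS_p)=(2-p)\,d_p$.
\end{proof}

\begin{ex}[{\bf Period Two}]\label{ex-2}
With $u=v-a$ we have $\Phi_2=u\,(u^2+3au+1)$. Thus $\cS_2$ is parametrized by
$u\in\C\ssm\{0\}$, with $3a=-(u+1/u)$. Direct computation gives
$$ L~=~\frac{u^2-1}{u^2-2}\qquad\text{and}\qquad\omega~=~-\frac{du}{3u}\,. $$
At the two ideal points $u=0$ and $u=\infty$, the ratio $L$ takes the values
$1/2$ and $1$, and $\omega$ has simple poles, in agreement with (\ref{e-ord}).
\end{ex}

\begin{rem}[{\bf Individual Escape Regions}]\label{r-local}
In terms of the canonical form, Equation (\ref{e-ord}) says that
$$ 1+\ord_{\infty_h}(dt)~=~(p-2)\,\mu_h-\sum_{j=1}^{p-1}
   \ord_{\infty_h}(a_j-a)\,. $$
This is the local identity which is summed over all escape regions in
\cite[\S7]{BKM}. The fact that the $a_j-a$ have no zeros on $\cS_p$ is used
there too, to dispose of the last term. The methods of \cite{BKM} also give the
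order of each $a_j-a$ in terms of the marked grid, as well as the leading
coefficient of $dt$. That finer information is not needed for
Theorem~\ref{t-eul}, and is not recovered here.
\end{rem}

\begin{rem}[{\bf The Genus}]\label{r-genus}
Arfeux and Kiwi \cite{AK} have shown that $\cS_p$ is connected. Hence
$\overline\cS_p$ has genus $1+\big((p-2)\,d_p-N_p\big)/2$. For an algorithm
which computes $N_p$, see DeMarco and Schiff \cite{DS}.
\end{rem}

\end{document}
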